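\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GL}{GL^+}
\newcommand{\dist}[1]{\lVert #1\rVert_{\R/\Z}}

\begin{document}

\title[A short proof of $C^k$ reducibility]{A short proof of reducibility for finitely differentiable quasi-periodic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai and Ge proved that a $C^k$ quasi-periodic $SL(2,\R)$ cocycle close to a constant is reducible when its frequency is Diophantine and its rotation number is Diophantine or rational with respect to the frequency. We give a short self-contained proof of this theorem and of its quantitative form. The proof iterates one step, estimated in a weighted Fourier norm, directly on the $C^k$ cocycle. It needs no analytic approximation, no interpolation inequality, no implicit function theorem and no H\"older estimate for the rotation number.
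\end{abstract}

\maketitle

\section{Introduction}

A potential $V\in C^k(\T^d,\R)$, a frequency $\alpha\in\R^d$ and a phase $\theta\in\T^d=\R^d/\Z^d$ define the Schr\"odinger operator
\[
(H_{V,\alpha,\theta}x)_n=x_{n+1}+x_{n-1}+V(\theta+n\alpha)x_n,\qquad n\in\Z .
\]
Its eigenvalue equation is governed by the transfer matrices
\[
S_E^V(\theta)=\begin{pmatrix}E-V(\theta)&-1\\1&0\end{pmatrix}.
\]
For small $V$, many spectral questions are settled by conjugating $S_E^V$ to a constant matrix. The purpose of this paper is to construct that conjugation by a short argument when $V$ has only finitely many derivatives.

We write $\lVert\cdot\rVert$ for the operator norm of a matrix, $\lVert\cdot\rVert_k$ for the $C^k$ norm, $\dist{x}$ for the distance from $x$ to $\Z$, and $|n|=\max_i|n_i|$. Throughout, the frequency belongs to
\[
{\rm DC}_d(\kappa,\tau)=\big\{\alpha\in\R^d:\ \dist{\la n,\alpha\ra}>\kappa|n|^{-\tau}\ \text{ for all } n\in\Z^d\setminus\{0\}\big\}
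\]
for some $\kappa>0$. By Dirichlet's theorem this forces $\tau\geqslant d\geqslant1$.

\subsection{Cantor spectrum and pure point spectrum}
For small analytic potentials, generic Cantor spectrum goes back to Eliasson \cite{Eli92} and Puig \cite{Puig}. Reducibility was turned into pure point spectrum for the Aubry dual operator by Avila--You--Zhou \cite{AYZ} and Jitomirskaya--Kachkovskiy \cite{JK}. Cai and Ge \cite{CG} extended both conclusions to small $C^k$ potentials. They derived them from their main result, the reducibility theorem that we reprove here.

\subsection{Reducibility}
A cocycle $(\alpha,G)$ is the map $(\theta,v)\mapsto(\theta+\alpha,G(\theta)v)$ of $\T^d\times\R^2$. Put $2\T^d=\R^d/(2\Z)^d$. For $G\in C^k(\T^d,SL(2,\R))$, the cocycle is \emph{$C^{k,k_1}$ reducible} if $B(\theta+\alpha)^{-1}G(\theta)B(\theta)$ is constant for some $B\in C^{k_1}(2\T^d,SL(2,\R))$.

The rotation number $\rho=\rho(\alpha,G)$ is recalled in Section 2. It is \emph{Diophantine} with respect to $\alpha$ if, for some $\gamma>0$, it lies in the set ${\rm DC}^d_\alpha(\gamma,\tau)$ defined by
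\begin{equation}\label{dc}
\dist{2\rho-\la n,\alpha\ra}\geqslant\gamma(1+|n|)^{-\tau}
\end{equation}
for all $n\in\Z^d$. It is \emph{rational} with respect to $\alpha$ if $2\rho=\la n_0,\alpha\ra \bmod\Z$ for some $n_0\in\Z^d$.

\begin{Theorem}\label{main}
Let $\alpha\in{\rm DC}_d(\kappa,\tau)$, $A\in SL(2,\R)$, and let $k\geqslant60\tau$ be an integer. There is $\epsilon=\epsilon(\kappa,\tau,d,k,\lVert A\rVert)>0$ with the following property. If $f\in C^k(\T^d,sl(2,\R))$ satisfies $\lVert f\rVert_k\leqslant\epsilon$, and $\rho(\alpha,Ae^f)$ is Diophantine or rational with respect to $\alpha$, then $(\alpha,Ae^f)$ is $C^{k,k_1}$ reducible with $k_1=[k-30\tau]$.
\end{Theorem}

\begin{Remark}
This is \cite[Theorem 1.3]{CG}, where $k\geqslant D_0\tau$ for a large unspecified $D_0$, and the proof gives $k_1=[k/400]$. The threshold $\epsilon$ does not depend on $\gamma$ or $n_0$. As in \cite[Theorem 3.1]{CG}, the same exponent $\tau$ is used for $\alpha$ and for $\rho$. One may increase it up to $k/60$, but it cannot be arbitrary, as the Appendix shows.
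\end{Remark}

We recall the history, beginning with the analytic case. Dinaburg and Sinai \cite{DS} introduced the KAM method for this problem, and Moser and P\"oschel \cite{MP} showed how to cancel a resonance by a rotation. Eliasson \cite{Eli92} allowed a resonance at every step. He observed that a Diophantine or rational rotation number leaves room for only finitely many of them. Hadj Amor \cite{HA} treated discrete cocycles.

In the $C^\infty$ category, see Fayad and Krikorian \cite{FK}. In finite regularity, Chavaudret \cite{Ch} proved the continuous-time theorem. The proof of Cai and Ge starts from the almost reducibility theorem of Cai--Chavaudret--You--Zhou \cite{CCYZ}. Cai, Lv and Wang \cite{CLW} later reached $k>14\tau+2$ and $k_1<k-10\tau-3$. Their constants are better than ours, which are chosen for brevity. Further estimates are due to Cai, Gao and He \cite{CGH}.

The proofs in \cite{Ch,CCYZ,CG,CGH} are built in layers. One first establishes an analytic KAM step, with separate estimates in the resonant and non-resonant cases. One then applies it to analytic approximations of $f$, and carries the approximation error through all the earlier conjugations. In \cite{CG} the output is fed into a second iteration, which rests on a H\"older estimate for the rotation number. Three observations let us do without these layers.
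\begin{enumerate}
\item At scale $N$ we weight the $n$-th Fourier coefficient by $(1+|n|/N)^s$. The resulting norm is submultiplicative, and high modes become small when $N$ is increased. The size of the perturbation is therefore tracked by one number.
\item We cut off the high modes \emph{before} rotating. The rotation then costs only a factor $N^{3\tau}$, and one error estimate covers both resonant and non-resonant steps.
\item Just after a resonant step the cocycle is close to a scalar, so twice its rotation number is obviously close to an integer. No other estimate on rotation numbers is needed, and the Diophantine and rational cases are handled together.
\end{enumerate}
We also work with matrices of positive determinant, so that no matrix logarithms occur. The determinant of the conjugation is normalized at the end.

The strategy remains that of \cite{MP,Eli92}, and the way we count resonances is Eliasson's idea; see also \cite{Ch}. Weighted $\ell^1$ Fourier norms are a familiar tool, used for cocycles in \cite{BCL,WY} with weights that grow faster than any polynomial. Our norm merges the low and high norms of a Nash--Moser scheme, and the scales $N\mapsto N^{3/2}$ are customary in such schemes (see e.g.\ \cite{BBM}).

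\subsection{Structure of this paper}
Section 2 recalls the rotation number and introduces the norms. Section 3 proves Theorem \ref{main} and then its quantitative form. Section 4 specializes the result to Schr\"odinger cocycles. The Appendix is not used in the proof.

\section{Preliminaries}

\subsection{Rotation number and degree}
Let $\GL$ be the group of real $2\times2$ matrices with positive determinant, and let $R_\phi$ be the rotation by the angle $2\pi\phi$. Suppose that $G:\T^d\to\GL$ is continuous and homotopic to a constant. Then $G(\theta)$ turns the ray of angle $2\pi y$ by an angle $2\pi\psi(\theta,y)$, where $\psi:\T^d\times\T\to\R$ is continuous. The Birkhoff averages of $\psi$ converge to a limit that does not depend on the orbit \cite{Her,JM}. Its class modulo $\Z$ is the \emph{rotation number} $\rho(\alpha,G)$.

A continuous map $B:2\T^d\to\GL$ is homotopic to $R_{\la n,\theta\ra/2}$ for a unique $n=\deg B\in\Z^d$, and degrees add under products. If $B(\theta+\alpha)^{-1}G(\theta)B(\theta)=G'(\theta)$, with $G$ and $G'$ as above, we have the standard formula
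\begin{equation}\label{conj}
2\rho(\alpha,G')=2\rho(\alpha,G)-\la\deg B,\alpha\ra \mod\Z .
\end{equation}
If $\lVert E\rVert_0<1$, then $I+E(\theta)$ turns each ray by at most $\arcsin\lVert E\rVert_0$. Hence
\begin{equation}\label{scalar}
\dist{2\rho(\alpha,c(I+E))}\leqslant\lVert E\rVert_0\qquad\text{for all } c\in\R\setminus\{0\}.
\end{equation}

\subsection{Weighted Fourier norms}
Fix $k\geqslant60\tau$, and put
\[
s=k-2\tau,\qquad \sigma=k-10\tau\geqslant50\tau .
\]
For a matrix function $F(\theta)=\sum_{n\in\frac12\Z^d}\hat F(n)e^{2\pi i\la n,\theta\ra}$ on $2\T^d$ and for $N\geqslant1$, define
\[
|F|_N=\sum_n\lVert\hat F(n)\rVert\Big(1+\frac{|n|}N\Big)^s .
\]
This norm is non-increasing in $N$. Since the weight is submultiplicative, $|FG|_N\leqslant|F|_N|G|_N$. Termwise differentiation gives
\begin{equation}\label{Cr}
\lVert F\rVert_r\leqslant(2\pi N)^r|F|_N\qquad\text{for integers } 0\leqslant r\leqslant s .
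\end{equation}
Conversely, for $f\in C^k(\T^d)$ we have $\lVert\hat f(n)\rVert\leqslant C(d,k)\lVert f\rVert_k(1+|n|)^{-k}$. As $k-s=2\tau>d$, it follows that
\begin{equation}\label{Ck}
|f|_N\leqslant C(d,k)\lVert f\rVert_k .
\end{equation}
Finally, let $T_KF$ be the sum of the modes of $F$ with $|n|\leqslant K$. For $|n|>K$ we have $1+|n|/K\leqslant(2N/K)(1+|n|/N)$, and so
\begin{equation}\label{tail}
|F-T_KF|_K\leqslant(2N/K)^s|F|_N .
\end{equation}

\section{Full measure reducibility}

For $A\in\GL$ let $\chi(A)=\lVert A\rVert\,\lVert A^{-1}\rVert$, and fix $\Lambda\geqslant1$. The letter $C$ denotes constants that depend only on $\kappa,\tau,d,k,\Lambda$. We take $N$ large in terms of the same quantities, and set
\[
K=N^{3/2},\qquad\delta=K^{-3\tau},\qquad z_n=e^{2\pi i\la n,\alpha\ra}.
\]
The condition on $\alpha$ gives
\begin{equation}\label{zn}
|z_n-1|\geqslant4\kappa(2K)^{-\tau}\geqslant2\delta\qquad\text{for } 0<|n|\leqslant2K .
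\end{equation}
Call $A\in\GL$ \emph{non-resonant up to $L$} if $|\nu-z_n|\geqslant\delta$ whenever $0<|n|\leqslant L$ and $\nu$ is a ratio of two eigenvalues of $A$, the ratio $\nu=1$ included.

The first lemma solves the linearized equation, and the second removes a resonance.

\begin{Lemma}\label{linear}
Let $A\in\GL$ be non-resonant up to $L$, with $\chi(A)\leqslant2\Lambda$. Let $P$ be a real matrix function on $\T^d$ with $P=T_LP$. Then there is a real trigonometric polynomial $Y$ on $\T^d$ such that
\[
A^{-1}Y(\theta+\alpha)A-Y(\theta)=P(\theta)-\hat P(0),
\]
and $|Y|_M\leqslant C\delta^{-4}|P|_M$ for every $M\geqslant1$.
\end{Lemma}

\begin{proof}
For $0<|n|\leqslant L$, consider the operator $X\mapsto z_nA^{-1}XA-X$ on complex $2\times2$ matrices. Its norm is at most $2\Lambda+1$, and its four eigenvalues $z_n\nu-1$ have modulus $|\nu-z_{-n}|\geqslant\delta$. By Cramer's rule its inverse has norm at most $C\delta^{-4}$. Apply this inverse to $\hat P(n)$ to define $\hat Y(n)$, and set the other coefficients to zero. Then $\hat Y(-n)$ is the complex conjugate of $\hat Y(n)$, so $Y$ is real.
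\end{proof}

\begin{Lemma}\label{rotation}
Suppose that $A\in\GL$, with $\chi(A)\leqslant\Lambda$, fails to be non-resonant up to $K$. Then there are $m\in\Z^d$ with $0<|m|\leqslant K$ and a map $Q:2\T^d\to SL(2,\R)$ such that:
\begin{enumerate}
\item $Q^{\pm1}$ have only the modes $\pm m/2$, $\deg Q=\pm m$, and $|Q^{\pm1}|_K\leqslant CK^\tau$;
\item $\tilde A=Q(\theta+\alpha)^{-1}AQ(\theta)$ is constant and non-resonant up to $2K$;
\item $\tilde A=c(I+E)$ with $c\in\R\setminus\{0\}$ and $\lVert E\rVert\leqslant CK^{-2\tau}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a ratio $\nu$ and $0<|m|\leqslant K$ with $|\nu-z_m|<\delta$. If $\nu$ were positive, we would have $|\nu-1|\leqslant|\nu-z_m|$, and hence $|z_m-1|<2\delta$, contrary to \eqref{zn}. Since $\det A>0$, the eigenvalues are therefore a non-real pair $\lambda,\bar\lambda$, which we label so that $\nu=\lambda/\bar\lambda$. By \eqref{zn}, $|\nu-1|\geqslant|z_m-1|/2\geqslant K^{-\tau}/C$. So the spectral projection $\Pi=(A-\bar\lambda I)/(\lambda-\bar\lambda)$ satisfies
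\[
\lVert\Pi\rVert\leqslant\frac{2\lVert A\rVert}{|\lambda|\,|\nu-1|}\leqslant\frac{2\chi(A)}{|\nu-1|}\leqslant CK^\tau .
\]
The other spectral projection is the complex conjugate $\bar\Pi$. Put
\[
Q(\theta)=e^{\pi i\la m,\theta\ra}\Pi+e^{-\pi i\la m,\theta\ra}\bar\Pi .
\]
If $v$ is an eigenvector for $\lambda$, then $Q(\theta)$ has the matrix $R_{\la m,\theta\ra/2}$ in the real basis $(\operatorname{Re}v,-\operatorname{Im}v)$. Also $Q(\theta)^{-1}=Q(-\theta)$. This gives (1).

Since $Q$ commutes with $A$, we have $\tilde A=\mu\Pi+\bar\mu\bar\Pi$ with $\mu=\lambda e^{-\pi i\la m,\alpha\ra}$. Now $\mu/\bar\mu=\nu/z_m$, so every ratio of eigenvalues of $\tilde A$ lies within $\delta$ of $1$. Thus (2) follows from \eqref{zn}. Moreover $2|\operatorname{Im}\mu|\leqslant\delta|\mu|$. Hence (3) holds with $c=\operatorname{Re}\mu$ and $E=ic^{-1}\operatorname{Im}\mu\,(\Pi-\bar\Pi)$, because $\lVert E\rVert\leqslant2\delta\lVert\Pi\rVert$.
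\end{proof}

We combine the two lemmas into the step that will be iterated.

\begin{Proposition}\label{step}
There is $N_0\geqslant4$, depending only on $\kappa,\tau,d,k,\Lambda$, such that the following holds for $N\geqslant N_0$. Let $A\in\GL$ with $\chi(A)\leqslant\Lambda$, and let $F$ be a real matrix function on $\T^d$ with $|F|_N\leqslant N^{-\sigma}$. Then there are $A'\in\GL$, a real matrix function $F'$ on $\T^d$, and a trigonometric polynomial $Z:2\T^d\to\GL$ such that
\begin{gather*}
Z(\theta+\alpha)^{-1}A(I+F(\theta))Z(\theta)=A'(I+F'(\theta)),\qquad |F'|_K\leqslant K^{-\sigma},\\
\chi(A')\leqslant(1+N^{-1})\chi(A),\qquad\det Z\geqslant1-N^{-1},\qquad|Z|_K\leqslant N^{2\tau}.
\end{gather*}
Moreover, one of the following alternatives holds.
\begin{itemize}
\item Non-resonant step: $\deg Z=0$, $\lVert Z-I\rVert_{k_1}\leqslant N^{-1}$ and $\lVert A^{-1}A'-I\rVert\leqslant N^{-1}$.
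\item Resonant step: $0<|\deg Z|\leqslant K$ and $\dist{2\rho(\alpha,A'(I+F'))}\leqslant CK^{-2\tau}$.
\end{itemize}
\end{Proposition}

\begin{proof}
If $A$ is non-resonant up to $K$, put $Q=I$, $\tilde A=A$ and $L=K$. Otherwise take $Q$ and $\tilde A$ from Lemma \ref{rotation}, and put $L=2K$. In both cases $\tilde A$ is non-resonant up to $L$, and $\chi(\tilde A)\leqslant(1+CK^{-2\tau})\chi(A)\leqslant2\Lambda$.

The map $Q$ conjugates $A(I+F)$ to $\tilde A(I+P+W)$, where
\[
P=Q^{-1}(T_KF)Q,\qquad W=Q^{-1}(F-T_KF)Q .
\]
Both are functions on $\T^d$, and $P=T_LP$. Use $K^{2\tau}=N^{3\tau}$, the bound \eqref{tail}, and $s=\sigma+8\tau$ to get
\[
|P|_K\leqslant CN^{3\tau-\sigma},\qquad|W|_K\leqslant CN^{3\tau-s/2-\sigma}=CN^{-\tau}K^{-\sigma}.
\]
Let $Y$ be given by Lemma \ref{linear} for $\tilde A$ and $P$. Write $P_0=\hat P(0)$ and
\[
\tilde Y=\tilde A^{-1}Y(\cdot+\alpha)\tilde A=Y+P-P_0 .
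\]
Since $\delta^{-4}=N^{18\tau}$, both $|Y|_K$ and $|\tilde Y|_K$ are at most $CN^{21\tau-\sigma}\leqslant N^{-2}$.

The map $I+Y$ conjugates $\tilde A(I+P+W)$ to $\tilde A(I+\tilde Y)^{-1}(I+P+W)(I+Y)$, and
\[
(I+P+W)(I+Y)=(I+\tilde Y)(I+P_0)+PY-\tilde YP_0+W(I+Y).
\]
So the conjugacy identity holds with $Z=Q(I+Y)$, $A'=\tilde A(I+P_0)$ and
\[
F'=(I+P_0)^{-1}(I+\tilde Y)^{-1}\big(PY-\tilde YP_0+W(I+Y)\big).
\]
The two inverses have norm at most $2$, by the Neumann series. As $\sigma\geqslant50\tau$,
\[
|F'|_K\leqslant CN^{24\tau-2\sigma}+CN^{-\tau}K^{-\sigma}\leqslant CN^{-\tau}K^{-\sigma}\leqslant K^{-\sigma}.
\]
The bounds on $\chi(A')$, $\det Z$ and $|Z|_K$ follow from those on $\chi(\tilde A)$, $P_0$, $Y$ and $Q$. Also $\deg Z=\deg Q$.

If $Q=I$, then $A^{-1}A'-I=\hat F(0)$ and $|P|_N\leqslant N^{-\sigma}$. Lemma \ref{linear} with $M=N$, together with \eqref{Cr}, gives
\[
\lVert Z-I\rVert_{k_1}\leqslant CN^{k_1+18\tau-\sigma}\leqslant CN^{-2\tau}\leqslant N^{-1}.
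\]
If $Q\neq I$, then $c^{-1}A'(I+F')=(I+E)(I+P_0)(I+F')$ is uniformly within $CK^{-2\tau}$ of $I$, and \eqref{scalar} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Iteration.} Fix $\Lambda\geqslant2\lVert A\rVert^2$, and let $N_{j+1}=N_j^{3/2}$ with $N_0$ as in Proposition \ref{step}. Then $N_{j+1}\geqslant2N_j$, so $\sum_jN_j^{-1}\leqslant1/2$. Put $A_0=A$ and $F_0=e^f-I$. By \eqref{Ck}, $|F_0|_{N_0}\leqslant e^{C\epsilon}-1$. We choose $\epsilon$ so that this is at most $N_0^{-\sigma}$.

Apply Proposition \ref{step} with $N=N_j$ for $j=0,1,2,\dots$. This is always possible, since $\chi(A_j)\leqslant\lVert A\rVert^2\prod_i(1+N_i^{-1})\leqslant\Lambda$. Let $Z_j$ be the conjugation at step $j$, and put $B_0=I$, $B_{j+1}=B_jZ_j$. Then
\begin{equation}\label{iter}
Ae^{f(\theta)}B_j(\theta)=B_j(\theta+\alpha)A_j(I+F_j(\theta)),\qquad|F_j|_{N_j}\leqslant N_j^{-\sigma},
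\end{equation}
with $\det B_j\geqslant1/2$ and $|\deg B_j|\leqslant2N_j$.

\textbf{Finitely many resonances.} Let $\rho=\rho(\alpha,Ae^f)$. There is $\gamma>0$ such that \eqref{dc} holds for all $n$ with at most one exception $n_0$. Indeed, in the rational case we can take $\gamma=\kappa(1+|n_0|)^{-\tau}$.

If step $j$ is resonant, then by \eqref{conj}
\[
\dist{2\rho-\la\deg B_{j+1},\alpha\ra}\leqslant CN_{j+1}^{-2\tau}.
\]
Comparing this with \eqref{dc}, we find that
\begin{equation}\label{alt}
N_{j+1}^\tau\leqslant C/\gamma\qquad\text{or}\qquad\deg B_{j+1}=n_0 .
\end{equation}
The first alternative holds for only finitely many $j$. The second cannot hold for two successive resonant steps, because the degree changes at every resonant step and at no other. So there is a least $J\geqslant0$ such that all steps $j\geqslant J$ are non-resonant.

\textbf{Convergence.} For $j\geqslant J$ and $r\leqslant k_1$ we have
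\[
\lVert B_{j+1}-B_j\rVert_r\leqslant CN_j^{-1}\lVert B_j\rVert_r,\qquad\lVert A_{j+1}-A_j\rVert\leqslant N_j^{-1}\lVert A_j\rVert .
\]
Hence $A_j$ converges to some $A_\infty$, and $B_j$ converges in $C^{k_1}$ to some $B$, with
\begin{equation}\label{limit}
\lVert B\rVert_r\leqslant C\lVert B_J\rVert_r,\qquad\deg B=\deg B_J,\qquad\det B\geqslant1/2 .
\end{equation}
In the limit, \eqref{iter} becomes $Ae^{f(\theta)}B(\theta)=B(\theta+\alpha)A_\infty$. So $b=\det B$ satisfies $b(\theta)=b(\theta+\alpha)\det A_\infty$. Averaging over $2\T^d$ gives $\det A_\infty=1$. Then $b$ is invariant under a minimal translation, hence constant. The map $B/\sqrt b$ takes values in $SL(2,\R)$ and conjugates $Ae^f$ to $A_\infty$.
\end{proof}

The same construction gives the quantitative form of the theorem.

\begin{Theorem}\label{quant}
In Theorem \ref{main}, the conjugation $B\in C^{k_1}(2\T^d,SL(2,\R))$ and the constant $A_*=B(\theta+\alpha)^{-1}Ae^{f(\theta)}B(\theta)$ can be chosen as follows.
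\begin{itemize}
\item If $\rho(\alpha,Ae^f)\in{\rm DC}^d_\alpha(\gamma,\tau)$, then $A_*=R_\phi$ with $2\phi\notin\Z$, and
\[
\lVert B\rVert_r\leqslant C\gamma^{-5-r/\tau}\quad(0\leqslant r\leqslant k_1),\qquad|\deg B|\leqslant C\gamma^{-1/\tau},
\]
where $C=C(\kappa,\tau,d,k,\lVert A\rVert)$.
\item If $\rho(\alpha,Ae^f)$ is rational with respect to $\alpha$, then $2\rho(\alpha,A_*)=0\bmod\Z$.
\end{itemize}
\end{Theorem}

\begin{proof}
Keep the notation of the previous proof, with $\Lambda=2\lVert A\rVert^2$ and with $B$ normalized to have determinant $1$. Let $\phi=\rho(\alpha,A_\infty)$, so that $2\phi=2\rho-\la\deg B,\alpha\ra\bmod\Z$. If $2\phi\notin\Z$, then $A_\infty$ is elliptic, and $A_\infty=SR_\phi S^{-1}$ with $S\in SL(2,\R)$. In that case
\[
A_\infty-\cos(2\pi\phi)I=\sin(2\pi\phi)\,SS^TR_{1/4}.
\]
Since $\lVert A_\infty\rVert^2\leqslant\Lambda$, it follows that $\lVert S\rVert^2\leqslant C/\dist{2\phi}$.

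\textbf{(Diophantine case)} Here $\gamma\leqslant1$ and there is no exceptional $n_0$. So \eqref{alt} gives $N_J\leqslant C\gamma^{-1/\tau}$, which is also true if $J=0$. This bounds $\deg B$, and by \eqref{dc} it gives $\dist{2\phi}\geqslant\gamma^2/C$. Hence $\lVert S\rVert\leqslant C/\gamma$. Next,
\[
|B_J|_{N_J}\leqslant\prod_{j<J}|Z_j|_{N_{j+1}}\leqslant\prod_{j<J}N_j^{2\tau}\leqslant N_J^{4\tau}.
\]
By \eqref{Cr} and \eqref{limit}, $\lVert B\rVert_r\leqslant CN_J^{r+4\tau}\leqslant C\gamma^{-4-r/\tau}$. The required conjugation is $BS$.

\textbf{(Rational case)} Now $2\phi=\la n,\alpha\ra\bmod\Z$ with $n=n_0-\deg B$. If $n=0$ we are done. Otherwise $BSR_{\la n,\theta\ra/2}$ conjugates $Ae^f$ to $\pm I$.
\end{proof}

\begin{Remark}\label{CGbounds}
Both Diophantine conditions persist when $\tau$ is increased, so Theorem \ref{quant} can be applied with $k/60$ in place of $\tau$. This gives
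\[
\lVert B\rVert_{[k/4]}\leqslant C\gamma^{-20},\qquad|\deg B|\leqslant C\gamma^{-60/k}.
\]
These imply the bounds $\lVert B\rVert_{[k/400]}\leqslant C\gamma^{-20}$ and $|\deg B|\leqslant C\gamma^{-100/k}$ of \cite[Theorem 3.1]{CG}.
\end{Remark}

\section{Spectral applications}

\begin{Corollary}
Let $\alpha\in{\rm DC}_d(\kappa,\tau)$ and $k\geqslant60\tau$. There is $\epsilon=\epsilon(\kappa,\tau,d,k)>0$ with the following property. If $\lVert V\rVert_k\leqslant\epsilon$ and $E$ is in the spectrum of $H_{V,\alpha,\theta}$, then the conclusions of Theorem \ref{quant} and Remark \ref{CGbounds} hold for $(\alpha,S_E^V)$, with constants independent of $E$ and $V$.
\end{Corollary}

\begin{proof}
We have $S_E^V=Ae^f$ with $A=S_E^0$ and $f=\left(\begin{smallmatrix}0&0\\V&0\end{smallmatrix}\right)$. For $\epsilon\leqslant1$ the spectrum lies in $[-3,3]$, so $\lVert A\rVert\leqslant4$. The proofs in Section 3 therefore apply with $\Lambda=32$ for all these energies.
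\end{proof}

This is the reducibility statement from which Cai and Ge derive generic Cantor spectrum and pure point spectrum of the dual operator. For those derivations we refer to \cite[Section 4]{CG}.

\section{Appendix}

For fixed $k$, Theorem \ref{main} becomes false if the rotation number is allowed an arbitrary Diophantine exponent. We show this by the conjugation method of Anosov and Katok \cite{AK}.

\begin{Proposition}
Let $\alpha\in{\rm DC}_d(\kappa,\tau)$ and let $k\geqslant\tau$ be an integer. There are $\gamma>0$ and $\rho\in{\rm DC}^d_\alpha(\gamma,(k+2)^2\tau)$ such that every $C^k$ neighborhood of $R_\rho$ contains a cocycle with rotation number $\rho$ that is not continuously reducible.
\end{Proposition}

\begin{proof}
Let $L_0$ be a large integer and $L_{j+1}=L_j^{k+2}$. By Dirichlet's theorem, choose $0<|n_j|\leqslant L_j$ and $x_j=\la n_j,\alpha\ra\bmod\Z$ with $\kappa L_j^{-\tau}\leqslant|x_j|\leqslant L_j^{-1}$. Put
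\[
2\rho=\sum_{i\geqslant0}x_i,\qquad m_j=\sum_{i\leqslant j}n_i,\qquad2\xi_j=\sum_{i>j}x_i .
\]
Then $|m_j|\leqslant2L_j$ and $2\rho-\la m_j,\alpha\ra=2\xi_j\bmod\Z$, with $\frac\kappa2L_{j+1}^{-\tau}\leqslant|2\xi_j|\leqslant2L_j^{-k-2}$. For $|m|\leqslant L_j$ and $m\neq m_j$ we have
\[
\dist{2\rho-\la m,\alpha\ra}\geqslant\kappa(3L_j)^{-\tau}-|2\xi_j|\geqslant\tfrac\kappa2L_{j+1}^{-\tau}.
\]
The last lower bound also holds for $m=m_j$. Taking the least $j$ with $|m|\leqslant L_j$ gives the stated Diophantine condition.

For $D\in SL(2,\R)$, the map $R_{\la m_j,\theta\ra/2}DR_{-\la m_j,\theta\ra/2}$ is defined on $\T^d$ and has degree zero. It conjugates $R_\rho$ to
\[
G_j(\theta)=\pm R_{\la m_j,\theta+\alpha\ra/2}\,D^{-1}R_{\xi_j}D\,R_{-\la m_j,\theta\ra/2}.
\]
We have $\lVert G_j-R_\rho\rVert_k=O(L_j^k|\xi_j|)\to0$. The $n$-th iterate of $G_j$ has norm $\lVert D^{-1}R_{n\xi_j}D\rVert$. For large $j$ this exceeds $\lVert D\rVert^2/2$ for some $n$, because $n\xi_j$ passes close to $\pm1/4$.

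Let $X$ be the $C^k$ closure of the set of conjugates of $R_\rho$ by smooth maps $\T^d\to SL(2,\R)$ of degree zero. For each $M$, the cocycles having an iterate of $C^0$ norm greater than $M$ form an open subset of $X$. Conjugating $G_j$ by any such map, with $\lVert D\rVert$ and then $j$ large, shows that this subset is dense. By Baire's theorem, cocycles with unbounded iterates are dense in $X$.

All elements of $X$ have rotation number $\rho$, since the rotation number is continuous in the $C^0$ topology \cite{Her}. By \eqref{conj}, a reducible element of $X$ is conjugate to an elliptic constant, so its iterates are bounded. This proves the proposition.
\end{proof}

\end{document}
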